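# Tempered solutions and good filtrations of relative regular holonomic $\mathcal D$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that tempered and holomorphic solutions of a relative regular holonomic $\mathcal D$-module coincide over a parameter manifold of any dimension, and that this property characterizes regularity. This answers a question of Monteiro Fernandes, who treated one-dimensional parameter spaces. We also extend to the relative setting the characterization of regularity by good filtrations due to Kashiwara and Kawai.

## 1. Introduction

Let $X$ and $S$ be complex manifolds, set $n=\dim X$, and let $p:X\times S\to S$ and $q:X\times S\to X$ be the projections. This article deals with linear differential systems on $X$ that depend holomorphically on a point of $S$, that is, with coherent modules over the sheaf $\mathcal D_{X\times S/S}$ of relative differential operators. Such a module $\mathcal M$ is *holonomic* if its characteristic variety lies in $\Lambda\times S$ for some closed conic Lagrangian analytic subset $\Lambda\subset T^*X$. It is *regular* if, in addition, its derived restriction $Li_s^*\mathcal M$ to each fiber of $p$ has regular holonomic cohomology [MFS19]. Most natural examples involve several parameters.

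1. The Gauss operator $x(1-x)\partial_x^2+(c-(a+b+1)x)\partial_x-ab$ defines a regular holonomic module with $S=\mathbb C^3$.
2. For nonzero holomorphic functions $f_1,\dots,f_r$ on a connected $X$, the module generated by $f_1^{s_1}\cdots f_r^{s_r}$ is regular holonomic with $S=\mathbb C^r$ [FMFS23, Ex. 4.36].
3. A holomorphic family of local systems on the complement of a normal crossing divisor has a regular holonomic Deligne extension, whatever the dimension of $S$ [FMFS23, Th. 4.15].

When $S$ is a point, two basic theorems govern regular systems. By Kashiwara's comparison theorem [Ka84], their solution complexes do not change when growth conditions are imposed; for instance, hyperfunction solutions are distributions. By the theorem of Kashiwara and Kawai [KK81], they have good filtrations whose graded modules have a radical annihilator.

The relative definition tests one value of $s$ at a time. It does not say that the order of growth, or the filtration, can be chosen uniformly in $s$. We prove that both can.

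We write $T\mathcal Hom$ for Kashiwara's functor of tempered cohomology and $\mathrm{RH}^S_X$ for the relative Riemann–Hilbert functor (see Section 2.2).

**Theorem 1 (Relative comparison theorem).** *Let $S$ have any dimension and let $\mathcal M\in \mathsf D^{\mathrm b}_{\mathrm{hol}}(\mathcal D_{X\times S/S})$. The following conditions are equivalent.*

*(a) $\mathcal M$ is regular.*

*(b) For every $G\in\mathsf D^{\mathrm b}_{\mathbb R\text{-c}}(\mathbb C_X)$, the natural morphism*
$$R\mathcal Hom_{\mathcal D_{X\times S/S}}\bigl(\mathcal M,T\mathcal Hom(q^{-1}G,\mathcal O_{X\times S})\bigr)\to R\mathcal Hom_{\mathcal D_{X\times S/S}}\bigl(\mathcal M,R\mathcal Hom(q^{-1}G,\mathcal O_{X\times S})\bigr)$$
*is an isomorphism.*

*(c) For every $F\in\mathsf D^{\mathrm b}_{\mathbb R\text{-c}}(p^{-1}\mathcal O_S)$, the natural morphism*
$$R\mathcal Hom_{\mathcal D_{X\times S/S}}\bigl(\mathcal M,\mathrm{RH}^S_X(F)[-n]\bigr)\to R\mathcal Hom_{\mathcal D_{X\times S/S}}\bigl(\mathcal M,R\mathcal Hom_{p^{-1}\mathcal O_S}(F,\mathcal O_{X\times S})\bigr)$$
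*is an isomorphism.*

The implication (a)$\Rightarrow$(c) was proved for $\dim S=1$ by Monteiro Fernandes [MF26, Th. 4], who states the case $\dim S>1$ as an open question.

It follows that a holomorphic family of hyperfunction solutions of a regular system is a holomorphic family of distributions. On a compact real analytic manifold, these families form a coherent $\mathcal O_S$-module (Corollary 4.2).

Let $I_\Lambda\subset\operatorname{gr}\mathcal D_X$ be the ideal of symbols vanishing on $\Lambda$. For a module $\mathcal M$, let $\mathcal M_s=\mathcal M/\mathfrak m_s\mathcal M$ be its underived restriction to the fiber over $s$.

**Theorem 2 (Regularity and good filtrations).** *Let $\mathcal M$ be a coherent $\mathcal D_{X\times S/S}$-module with characteristic variety contained in $\Lambda\times S$. The following conditions are equivalent.*

*(a) $\mathcal M$ is regular.*

*(b) The $\mathcal D_X$-module $\mathcal M_s$ is regular for every $s\in S$.*

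*(c) Locally on $X\times S$, there is a good filtration $F_\bullet\mathcal M$ such that $I_\Lambda\cdot\operatorname{gr}^F\mathcal M=0$.*

The proof also shows that a torsion-free family over a connected base is regular as soon as its fibers are regular over a set of positive measure (Corollary 5.5).

Theorem 1 follows by Nakayama's lemma from a coherence theorem for tempered de Rham cohomology (Theorem 3.1). The obstacle identified in [MF26] is that $\mathrm{RH}^S_X$, on $\mathbb R$-constructible complexes, is not known to behave well under modifications of $S$. Our proof does not modify $S$. We first use only coefficients pulled back from $X$, to which the tempered Grauert theorem of Kashiwara and Schapira applies. In the normal crossing case, we then resolve a coherent $\mathcal O_S$-module, together with its commuting residues, by free modules.

For Theorem 2, we saturate a good filtration. One very general fiber shows that the saturation stops generically, and a purity argument shows that it stops everywhere.

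### Relation to earlier work

1. For $S$-$\mathbb C$-constructible $F$, the isomorphism in Theorem 1(c) is due to Fiorot, Monteiro Fernandes and Sabbah ([FMFS21] for curves, [FMFS23, §6.2] in general). That case does not cover distributions on a real form of $X$, nor growth conditions on subanalytic open sets. We use their structure theory, recalled in Proposition 2.6.
2. Deducing a comparison isomorphism from a finiteness statement is the method of [FMFS21, FMFS23, MF26]. Induction on the support and the gauge transformation $x^A$ go back to [Ka84]. The flat normal crossing case with one parameter is [FMFS21, Lem. 2.14].
3. Saturation of lattices is due to Gérard and Levelt [GL73], and the ring $B$ of Section 5 is a Rees ring form of a construction of Kashiwara and Oshima [KO77]. Our purity argument is a form of Gabber's maximality principle (see [Bj93, App. IV], and [vdE86] for an algebraic treatment of regularity). Pure filtrations were applied to relative modules by Maisonobe [Ma23].

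### Organization of the paper

Section 2 states the results that we quote. Section 3 proves the coherence theorem. Section 4 deduces Theorem 1 and applies it to distributions. Section 5, which does not depend on Sections 3 and 4, proves Theorem 2.

## 2. A review of relative $\mathcal D$-modules and tempered cohomology

We write $\mathcal O=\mathcal O_{X\times S}$ and $\mathcal D=\mathcal D_{X\times S/S}$. We denote by $\Omega$ the sheaf of relative $n$-forms, and by $\mathcal M^{\mathrm r}=\Omega\otimes_{\mathcal O}\mathcal M$ the right module attached to a left module $\mathcal M$. A map $f:X'\to X$ and the map $f\times\mathrm{Id}_S$ are given the same name. The $\mathcal D$-module pushforward and unshifted pullback are written ${}_{\mathrm D}f_*$ and ${}_{\mathrm D}f^*$.

### 2.1. Holonomicity and regularity

A complex of $p^{-1}\mathcal O_S$-modules is $S$-$\mathbb R$-constructible if there is a subanalytic stratification $(X_\alpha)$ of $X$ such that, locally on each $X_\alpha\times S$, its cohomology sheaves are inverse images of coherent $\mathcal O_S$-modules. The bounded such complexes form the category $\mathsf D^{\mathrm b}_{\mathbb R\text{-c}}(p^{-1}\mathcal O_S)$. We use the following facts.

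**(2.1)** The characteristic variety of a holonomic module is locally a finite union of products $\Lambda_i\times T_i$, with $\Lambda_i$ irreducible conic Lagrangian and $T_i\subset S$ closed analytic [FMF18, Lem. 2.10]. The union of the projections of the $\Lambda_i$ to $X$ is called the *$X$-support*.

**(2.2)** A holonomic complex is regular if and only if its cohomology modules are regular. Regularity is preserved by coherent subquotients, by extensions and by the duality functor $\boldsymbol D$ [FMFS23, Prop. 3.2, Cor. 3.9].

**(2.3)** For $\mathcal M\in\mathsf D^{\mathrm b}_{\mathrm{coh}}(\mathcal D)$ and $\mathcal N\in\mathsf D^{\mathrm b}(\mathcal D)$, there is a natural isomorphism [MFS13, Prop. 3.1]
$$Li_s^*R\mathcal Hom_{\mathcal D}(\mathcal M,\mathcal N)\simeq R\mathcal Hom_{\mathcal D_X}(Li_s^*\mathcal M,Li_s^*\mathcal N).$$

**(2.4)** If $\mathcal M$ is holonomic, then $\operatorname{Sol}\mathcal M=R\mathcal Hom_{\mathcal D}(\mathcal M,\mathcal O)$ is $S$-$\mathbb R$-constructible [MFS13, Th. 3.7].

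**Definition 2.5.** Let $X\subset\mathbb C^n$ be a polydisc and let $D=\{x_1\cdots x_\ell=0\}$, with $\ell\geq0$. Let $\mathcal G$ be a coherent $\mathcal O_S$-module with commuting endomorphisms $A=(A_1,\dots,A_\ell)$. We denote by $\mathcal E(\mathcal G,A)$ the sheaf $\mathcal O(*D)\otimes_{p^{-1}\mathcal O_S}p^{-1}\mathcal G$ with the relative connection $d+\sum_iA_i\,dx_i/x_i$.

The functor $(\mathcal G,A)\mapsto\mathcal E(\mathcal G,A)$ is exact, because $\mathcal O(*D)$ is flat over $p^{-1}\mathcal O_S$.

**Proposition 2.6** ([FMFS23]). *Let $\mathcal M$ be a nonzero regular holonomic module with $X$-support $Z$. Locally on $X\times S$, there are a hypersurface $Y\subset X$, possibly empty, with $\dim(Y\cap Z)<\dim Z$, a projective morphism of manifolds $f:X'\to X$, and a coherent $\mathcal D_{X'\times S/S}$-module $\mathcal M'$, such that:*

1. *$\mathcal M(*Y)$ is regular holonomic and isomorphic to ${}_{\mathrm D}f_*\mathcal M'$;*
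2. *$\mathcal M'$ is good near each fiber of $f$;*
3. *locally on $X'\times S$, $\mathcal M'$ is isomorphic to a module $\mathcal E(\mathcal G,A)$.*

Properties 1 and 2 are Proposition 4.27 of [FMFS23] and its proof, which give $\mathcal M'$ of D-type along a normal crossing divisor. Such a module is determined by its relative local system off the divisor (Th. 6.17 there). Every coherent relative local system comes locally from some $\mathcal E(\mathcal G,A)$, which is of D-type (Th. 4.15 and its proof). This gives property 3.

### 2.2. Tempered cohomology

On a complex manifold $Z$, the triangulated functor
$$T\mathcal Hom(\cdot,\mathcal O_Z):\mathsf D^{\mathrm b}_{\mathbb R\text{-c}}(\mathbb C_Z)^{\mathrm{op}}\to\mathsf D^{\mathrm b}(\mathcal D_Z)$$
commutes with restriction to open subsets and maps naturally to $R\mathcal Hom(\cdot,\mathcal O_Z)$ [Ka84, KS96].

For $W\subset Z$ subanalytic, $T\mathcal Hom(\mathbb C_W,\mathcal O_Z)$ is a Dolbeault complex. If $W$ is closed, its coefficients are the distributions supported in $W$. If $W$ is open, they are the *tempered* distributions on $W$, namely those that extend locally across $\partial W$. Tempered distributions are stable under multiplication by smooth functions on $W$ all of whose derivatives are locally bounded by negative powers of the distance to $\partial W$.

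Let $g:Z'\to Z$ be a holomorphic map.

**(2.7)** If $g$ is proper on the support of $G'\in\mathsf D^{\mathrm b}_{\mathbb R\text{-c}}(\mathbb C_{Z'})$, then
$${}_{\mathrm D}g_*T\mathcal Hom(G',\mathcal O_{Z'})[\dim Z']\simeq T\mathcal Hom(Rg_*G',\mathcal O_Z)[\dim Z]$$
in $\mathsf D^{\mathrm b}(\mathcal D_Z)$ ([Ka84, Prop. 7.1], [KS96, Th. 5.7]).

**(2.8)** For $G\in\mathsf D^{\mathrm b}_{\mathbb R\text{-c}}(\mathbb C_Z)$, pullback of functions induces a morphism in $\mathsf D^{\mathrm b}(\mathcal D_{Z'})$
$$\theta:{}_{\mathrm D}g^*T\mathcal Hom(G,\mathcal O_Z)\to T\mathcal Hom(g^{-1}G,\mathcal O_{Z'}).$$
It is an isomorphism if $g$ is a closed embedding [KS96, (5.16)]. If $g$ is proper and $\mathcal N$ is a good coherent right $\mathcal D_{Z'}$-module, then $Rg_*(\mathcal N\otimes^L_{\mathcal D_{Z'}}\theta)$ is an isomorphism. This is the tempered Grauert theorem ([KS96, §7], [KS16, Th. 3.1.5, Cor. 3.1.6]).

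**(2.9)** If $\mathcal L\in\mathsf D^{\mathrm b}_{\mathrm{hol}}(\mathcal D_X)$ is regular, then
$$R\mathcal Hom_{\mathcal D_X}(\mathcal L,T\mathcal Hom(G,\mathcal O_X))\to R\mathcal Hom_{\mathcal D_X}(\mathcal L,R\mathcal Hom(G,\mathcal O_X))$$
is an isomorphism for every $G\in\mathsf D^{\mathrm b}_{\mathbb R\text{-c}}(\mathbb C_X)$ [Ka84, Cor. 8.6]. Conversely, $\mathcal L$ is regular if this holds locally for $G=\mathbb C_{X\smallsetminus Y}$, for all germs of hypersurfaces $Y$ [Me04].

For $G\in\mathsf D^{\mathrm b}_{\mathbb R\text{-c}}(\mathbb C_X)$ we set
$$\mathsf T(G)=T\mathcal Hom(q^{-1}G,\mathcal O),\qquad \mathsf H(G)=R\mathcal Hom(q^{-1}G,\mathcal O).$$
Restriction of functions to $X\times\{s\}$ gives an identification of morphisms
$$Li_s^*\bigl(\mathsf T(G)\to\mathsf H(G)\bigr)\simeq\bigl(T\mathcal Hom(G,\mathcal O_X)\to R\mathcal Hom(G,\mathcal O_X)\bigr).\tag{2.10}$$
For the source this is (2.8). For the target it holds because $Li_s^*$ is computed by a finite Koszul complex, which commutes with $R\mathcal Hom(q^{-1}G,\cdot)$.

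Lastly, let $\rho:X\times S\to X_{\mathrm{sa}}\times S$ be the morphism to the relative subanalytic site, and let $\mathcal O^{t,S}$ be the complex of relative tempered holomorphic functions. For $F\in\mathsf D^{\mathrm b}(p^{-1}\mathcal O_S)$, one sets
$$\mathrm{RH}^S_X(F)=\rho^{-1}R\mathcal Hom_{\rho_*p^{-1}\mathcal O_S}(R\rho_*F,\mathcal O^{t,S})[n].$$
The morphism of Theorem 1(c) is induced by $\mathcal O^{t,S}\to R\rho_*\mathcal O$. For $U\subset X$ open, subanalytic and relatively compact, and $V\subset S$ open, put $F_{U,V}=\mathbb C_{U\times V}\otimes p^{-1}\mathcal O_S$.

**(2.11)** The morphism $\mathrm{RH}_X^S(F_{U,V})[-n]\to R\mathcal Hom_{p^{-1}\mathcal O_S}(F_{U,V},\mathcal O)$ is obtained by applying $R\Gamma_{X\times V}$ to $\mathsf T(\mathbb C_U)\to\mathsf H(\mathbb C_U)$ [FMFS23, §5.2]. Every object of $\mathsf D^{\mathrm b}_{\mathbb R\text{-c}}(p^{-1}\mathcal O_S)$ is isomorphic to a bounded above complex of locally finite direct sums of sheaves $F_{U,V}$ [FMFS23, Prop. 5.4].

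### 2.3. Generators for constructible complexes

Given a subanalytic triangulation of $X$ [KS90, §8.2], we denote by $|\sigma|$ an open simplex and by $U(\sigma)$ its open star. The star is contractible, subanalytic and relatively compact.

**Lemma 2.12.** *Let $G\in\mathsf D^{\mathrm b}_{\mathbb R\text{-c}}(\mathbb C_X)$ have compact support, and choose a triangulation on whose open simplices the cohomology sheaves of $G$ are constant. Then $G$ lies in the triangulated category generated by the $\mathbb C_{U(\sigma)}$. If $G$ vanishes on a closed subcomplex $D$, the stars disjoint from $D$ suffice.*

*Proof.* The complex $G$ is built from finitely many sheaves $\mathbb C_{|\sigma|}$ with $G|_{|\sigma|}\neq0$. The kernel of the surjection $\mathbb C_{U(\sigma)}\to\mathbb C_{|\sigma|}$ is a successive extension of the $\mathbb C_{|\tau|}$, where $\sigma$ is a proper face of $\tau$. By descending induction on $\dim\sigma$, the sheaf $\mathbb C_{|\sigma|}$ is therefore built from the $\mathbb C_{U(\tau)}$ with $U(\tau)\subset U(\sigma)$. If $|\sigma|\not\subset D$, then $U(\sigma)\cap D=\varnothing$, since $D$ is closed. ∎

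## 3. Coherence of tempered de Rham cohomology

For $\mathcal M\in\mathsf D^{\mathrm b}(\mathcal D)$ and $G\in\mathsf D^{\mathrm b}_{\mathbb R\text{-c}}(\mathbb C_X)$ with compact support, we consider the complex of $\mathcal O_S$-modules
$$\Phi(\mathcal M,G)=Rp_*\bigl(\mathcal M^{\mathrm r}\otimes^L_{\mathcal D}\mathsf T(G)\bigr)\simeq Rp_*\bigl(\Omega\otimes^L_{\mathcal D}(\mathcal M\otimes^L_{\mathcal O}\mathsf T(G))\bigr).$$
We say that $\mathcal M$ *satisfies* (C) if $\Phi(\mathcal M,G)$ has coherent cohomology for every such $G$. If two terms of a distinguished triangle satisfy (C), so does the third.

**Theorem 3.1.** *Every regular holonomic complex satisfies* (C).

### 3.1. Behaviour under localization and proper pushforward

**Lemma 3.2.** *If each point of $X\times S$ has a product neighborhood on which $\mathcal M$ satisfies* (C)*, then $\mathcal M$ satisfies* (C).

*Proof.* Fix $G$ and $s_0\in S$. By compactness, there are a neighborhood $V$ of $s_0$ and finitely many coordinate balls $B_a\Subset U_a$ such that the $B_a$ cover the support of $G$ and $\mathcal M$ satisfies (C) on each $U_a\times V$.

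Set $W_a=B_a\smallsetminus\bigcup_{b<a}B_b$. Then $G$ is a successive extension of the complexes $G_{W_a}$. Since $\mathsf T(G_{W_a})$ is supported in $\overline B_a\times S$, the complex $\Phi(\mathcal M,G_{W_a})|_V$ can be computed on $U_a\times V$. It thus has coherent cohomology. ∎

**Lemma 3.3.** *Let $f:X'\to X$ be proper, and let $\mathcal M'$ be a coherent $\mathcal D_{X'\times S/S}$-module that is good near each fiber of $f$. If $\mathcal M'$ satisfies* (C)*, so does ${}_{\mathrm D}f_*\mathcal M'$.*

*Proof.* Put $\mathcal D'=\mathcal D_{X'\times S/S}$. The projection formula and the morphism $\theta$ of (2.8) give a morphism in $\mathsf D(p^{-1}\mathcal O_S)$:
$$({}_{\mathrm D}f_*\mathcal M')^{\mathrm r}\otimes^L_{\mathcal D}\mathsf T(G)\simeq Rf_*\bigl(\mathcal M'^{\mathrm r}\otimes^L_{\mathcal D'}{}_{\mathrm D}f^*\mathsf T(G)\bigr)\to Rf_*\bigl(\mathcal M'^{\mathrm r}\otimes^L_{\mathcal D'}\mathsf T(f^{-1}G)\bigr).$$
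Consider the right $\mathcal D_{X'\times S}$-module $\mathcal N=\mathcal M'^{\mathrm r}\otimes_{\mathcal D'}\mathcal D_{X'\times S}$. It is coherent, and it is good locally over $X\times S$. Since $\mathcal D_{X'\times S}$ is flat over $\mathcal D'$, the last arrow is $Rf_*(\mathcal N\otimes^L_{\mathcal D_{X'\times S}}\theta)$. By (2.8) it is an isomorphism.

Hence $\Phi({}_{\mathrm D}f_*\mathcal M',G)\simeq\Phi(\mathcal M',f^{-1}G)$, and $f^{-1}G$ has compact support. ∎

### 3.2. The normal crossing case

**Proposition 3.4.** *Every module $\mathcal E(\mathcal G,A)$ satisfies* (C).

*Proof.* Write $\mathcal E=\mathcal E(\mathcal G,A)$ and $h=x_1\cdots x_\ell$.

*Step 1: The module $\mathcal O$.* We have $\Phi(\mathcal O,G)={}_{\mathrm D}p_*\mathsf T(G)$, and $p$ is proper on the support of $q^{-1}G$. By (2.7),
$$\Phi(\mathcal O,G)\simeq R\Gamma(X;G)^*\otimes_{\mathbb C}\mathcal O_S[-n].$$
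As $R\Gamma(X;G)$ has finite-dimensional cohomology, $\mathcal O$ satisfies (C).

*Step 2: The case where $\mathcal G=\mathcal O_S^r$.* A distribution supported in $D\times S$ has locally finite order, so it is locally killed by a power of $h$. Therefore $\mathcal E\otimes^L_{\mathcal O}\mathsf T(\mathbb C_W)=0$ for every closed subanalytic $W\subset D$. These sheaves $\mathbb C_W$ generate $G_D$, so $\Phi(\mathcal E,G_D)=0$.

By Lemma 2.12 applied to $G_{X\smallsetminus D}$, we may now assume that $G=\mathbb C_U$, where $U\Subset X$ is open, subanalytic, contractible and disjoint from $D$.

Choose branches of $\log x_1,\dots,\log x_\ell$ on $U$. Their imaginary parts are bounded. Indeed, the four sets $U\cap\{\pm\operatorname{Re}x_i>0\}$ and $U\cap\{\pm\operatorname{Im}x_i>0\}$ cover $U$. Being subanalytic and relatively compact, they have finitely many connected components, and on each component $\operatorname{Im}\log x_i$ varies by at most $\pi$.

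Consider the invertible holomorphic matrix
$$\Psi(x,s)=\exp\Bigl(\sum_iA_i(s)\log x_i\Bigr)$$
on $U\times S$. Locally uniformly in $s$, we have a bound $\|\Psi^{\pm1}\|\leq C|h|^{-N}$. Since the $A_i$ commute, $\partial_{x_i}\Psi^{\pm1}=\pm x_i^{-1}A_i\Psi^{\pm1}$ for $i\leq\ell$. Together with Cauchy's inequalities in $s$, this gives bounds of the same type for all derivatives. Moreover, $|x_i|\geq\operatorname{dist}(x,\partial U)$ on $U$ for $i\leq\ell$.

Thus $h^{-1}$ and the entries of $\Psi^{\pm1}$ act on tempered distributions on $U\times S$, and they commute with $\bar\partial$. It follows that $\mathcal E\otimes_{\mathcal O}^L\mathsf T(\mathbb C_U)$ is the complex $\mathsf T(\mathbb C_U)^r$ with the connection $\nabla=d+\sum_iA_i\,dx_i/x_i$. The identity $d(\Psi u)=\Psi\nabla u$, where $d$ is the relative differential, shows that $\Psi$ gives a $\mathcal D$-linear isomorphism
$$\mathcal E\otimes^L_{\mathcal O}\mathsf T(\mathbb C_U)\simeq\mathsf T(\mathbb C_U)^r.$$
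Hence $\Phi(\mathcal E,\mathbb C_U)\simeq\Phi(\mathcal O,\mathbb C_U)^r$, and Step 1 applies.

*Step 3: Free presentations.* Let $\mathcal G$ be any coherent module. Locally on $S$, the Cayley–Hamilton theorem gives monic polynomials $\chi_i\in\mathcal O_S[t]$ with $\chi_i(A_i)=0$. The algebra
$$\mathcal B=\mathcal O_S[t_1,\dots,t_\ell]/(\chi_1(t_1),\dots,\chi_\ell(t_\ell))$$
is free of finite rank over $\mathcal O_S$, and $\mathcal G$ is a $\mathcal B$-module on which $t_i$ acts by $A_i$. A choice of local generators gives an exact sequence of $\mathcal B$-modules
$$0\to\mathcal G'\to\mathcal B^m\to\mathcal G\to0.\tag{3.5}$$
It is an exact sequence of coherent $\mathcal O_S$-modules with $\ell$ commuting endomorphisms, and Step 2 applies to its middle term.

*Step 4: The general case.* Fix $G$, and write $\Phi^j(\mathcal G)=\mathcal H^j\Phi(\mathcal E(\mathcal G,A),G)$. We prove by descending induction on $j$ that $\Phi^j(\mathcal G)$ is coherent for all pairs $(\mathcal G,A)$ on all open subsets of $S$.

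The complex $\mathsf T(G)$ is bounded, the tensor product is right exact, and $Rp_*$ has finite cohomological dimension. So $\Phi^j(\mathcal G)=0$ for $j$ larger than a bound independent of $(\mathcal G,A)$.

Assume the assertion in degree $j+1$. Locally, (3.5) gives an exact sequence
$$\Phi^j(\mathcal G')\xrightarrow{\ \alpha\ }\Phi^j(\mathcal B^m)\to\Phi^j(\mathcal G)\to\Phi^{j+1}(\mathcal G')\xrightarrow{\ \beta\ }\Phi^{j+1}(\mathcal B^m).$$
The sheaves $\Phi^j(\mathcal B^m)$ and $\ker\beta$ are coherent, so $\Phi^j(\mathcal G)$ is locally finitely generated. This holds for every pair, in particular for $\mathcal G'$. The image of $\alpha$ is then a locally finitely generated subsheaf of a coherent sheaf, hence coherent. Thus $\Phi^j(\mathcal G)$, an extension of $\ker\beta$ by $\operatorname{coker}\alpha$, is coherent. ∎

### 3.3. Proof of Theorem 3.1

By (2.2), it suffices to treat a regular holonomic module $\mathcal M$. We argue by induction on the dimension of its $X$-support $Z$, starting with $Z=\varnothing$. By Lemma 3.2, we may assume that $Y$, $f$ and $\mathcal M'$ exist as in Proposition 2.6.

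The module $\mathcal M'$ satisfies (C) by Proposition 3.4 and Lemma 3.2. So does $\mathcal M(*Y)$, by Lemma 3.3. The kernel and cokernel of $\mathcal M\to\mathcal M(*Y)$ are regular holonomic by (2.2), and their $X$-supports lie in $Y\cap Z$. They satisfy (C) by induction, and therefore so does $\mathcal M$. ∎

## 4. Proof of Theorem 1 and application to distributions

### 4.1. Proof of Theorem 1

**Lemma 4.1.** *Let $\mathcal M$ be a regular holonomic complex and let $G\in\mathsf D^{\mathrm b}_{\mathbb R\text{-c}}(\mathbb C_X)$ have compact support. Then $Rp_*R\mathcal Hom_{\mathcal D}(\mathcal M,\mathsf T(G))$ and $Rp_*R\mathcal Hom_{\mathcal D}(\mathcal M,\mathsf H(G))$ belong to $\mathsf D^{\mathrm b}_{\mathrm{coh}}(\mathcal O_S)$.*

*Proof.* Both complexes are bounded, since coherent $\mathcal D$-modules have local free resolutions of bounded length. The first is isomorphic to $\Phi(\boldsymbol D\mathcal M,G)[-n]$, so (2.2) and Theorem 3.1 apply.

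The second is $Rp_*R\mathcal Hom(q^{-1}G,\operatorname{Sol}\mathcal M)$. Choose a triangulation adapted both to $G$ and to the stratification given by (2.4). By Lemma 2.12, we may take $G=\mathbb C_{U(\sigma)}$. The complex is then the direct image to $S$ of $(\operatorname{Sol}\mathcal M)|_{U(\sigma)\times S}$.

By the relative form of [KS90, Prop. 8.1.4], stated in [FMFS23, (A.5)], this direct image is $(\operatorname{Sol}\mathcal M)|_{\{x\}\times S}$ for any $x\in|\sigma|$. It has coherent cohomology by (2.4). ∎

*Proof of* (a)$\Rightarrow$(b). Let $\mathsf C(G)$ be a cone of the morphism in (b). By (2.3), (2.10) and (2.9), we have $Li_s^*\mathsf C(G)=0$ for all $s\in S$.

Assume first that $G$ has compact support. Then $Rp_*\mathsf C(G)$ belongs to $\mathsf D^{\mathrm b}_{\mathrm{coh}}(\mathcal O_S)$ by Lemma 4.1. Its derived fiber at $s$ is $R\Gamma(X;Li_s^*\mathsf C(G))=0$. Nakayama's lemma gives $Rp_*\mathsf C(G)=0$.

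Now let $G$ be arbitrary. Take coordinate balls $U'\Subset U$ in $X$ and an open set $V\subset S$. The morphism $G_{U'}\to G$ induces a morphism of cones $\mathsf C(G)\to\mathsf C(G_{U'})$, which is an isomorphism on $U'\times S$. The restriction map
$$H^j(U\times V;\mathsf C(G))\to H^j(U'\times V;\mathsf C(G))$$
therefore factors through $H^j(U\times V;\mathsf C(G_{U'}))$. Since $\mathsf C(G_{U'})$ is supported in $\overline{U'}\times S$, this group equals $H^j(V;Rp_*\mathsf C(G_{U'}))=0$. Hence all stalks of $\mathsf C(G)$ vanish.

*Proof of* (b)$\Rightarrow$(c). Let $\gamma_F$ be the morphism in (c). It is defined for all $F\in\mathsf D^{\mathrm b}(p^{-1}\mathcal O_S)$. By (b) and (2.11), it is an isomorphism for $F=F_{U,V}$. The question being local, it is also an isomorphism for bounded complexes of locally finite sums of such sheaves.

The functor $\rho_*$ has finite cohomological dimension, and $\mathcal O^{t,S}$ is bounded below. So there is a constant $c$, independent of $F$, such that the cone of $\gamma_F$ lies in degrees $\geq m-c$ whenever $F$ lies in degrees $\leq-m$.

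Let $F$ be $S$-$\mathbb R$-constructible, and represent it by a complex $K^\bullet$ as in (2.11). The morphism $\gamma$ is an isomorphism for the subcomplex $K^{\geq-m}$, and the cone of $K^{\geq-m}\to F$ lies in degrees $\leq-m$. Hence the cone of $\gamma_F$ lies in degrees $\geq m-c$ for every $m$, and it is zero.

*Proof of* (c)$\Rightarrow$(a). Let $Y$ be a hypersurface defined near the closure of a coordinate ball $U\Subset X$. Take $F=F_{U\smallsetminus Y,S}$ and apply $Li_s^*$ to $\gamma_F$. By (2.11), (2.3) and (2.10), the complex $Li_s^*\mathcal M$ satisfies the criterion in (2.9). It is therefore regular. ∎

### 4.2. Holomorphic families of distributions

Let $X$ be a complexification of a real analytic manifold $N$, closed in $X$. Let $\mathfrak{Db}_{N\times S/S}$ and $\mathcal B_{N\times S/S}$ be the sheaves of distributions and of hyperfunctions on $N\times S$ that are holomorphic in $s$. They are $\mathsf T(G)$ and $\mathsf H(G)$ for $G=\mathrm{or}_N[-n]$ [MF26, Lem. 6].

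**Corollary 4.2.** *Let $\mathcal M$ be a regular holonomic $\mathcal D$-module. Then*
$$R\mathcal Hom_{\mathcal D}(\mathcal M,\mathfrak{Db}_{N\times S/S})\xrightarrow{\ \sim\ }R\mathcal Hom_{\mathcal D}(\mathcal M,\mathcal B_{N\times S/S}).$$
*If $N$ is compact, the following also hold.*

1. *The $\mathcal O_S$-module $p_*\mathcal Hom_{\mathcal D}(\mathcal M,\mathfrak{Db}_{N\times S/S})$ is coherent.*
2. *For each $k$, the set of $s$ with $\dim\operatorname{Hom}_{\mathcal D_X}(\mathcal M_s,\mathfrak{Db}_N)\geq k$ is closed analytic.*
3. *If $S$ is Stein and $s$ lies outside a nowhere dense closed analytic subset, every distribution solution of $\mathcal M_s$ on $N$ is the value at $s$ of a holomorphic family of distribution solutions defined over all of $S$.*

*Proof.* The isomorphism is a case of Theorem 1(b). Let $N$ be compact and put $K=Rp_*R\mathcal Hom_{\mathcal D}(\mathcal M,\mathfrak{Db}_{N\times S/S})$. By Lemma 4.1, $K$ is locally a bounded complex of finite free $\mathcal O_S$-modules. The sheaf in 1 is $\mathcal H^0K$.

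By (2.3) and (2.10), $H^0(Li_s^*K)=\operatorname{Hom}_{\mathcal D_X}(\mathcal M_s,\mathfrak{Db}_N)$. So 2 follows from the semicontinuity of ranks of holomorphic matrices. Where all the $\mathcal H^jK$ are locally free, this space is the fiber of $\mathcal H^0K$ at $s$. Cartan's Theorem A then gives 3. ∎

**Example 4.3.** Holonomicity alone does not imply 2. Take $X=\mathbb P^1(\mathbb C)$, $N=\mathbb P^1(\mathbb R)$, $S=\mathbb C$ and $\mathcal M=\mathcal D/\mathcal D(x^2\partial_x-s)$. For $s\neq0$, the operator $x^2\partial_x-s$ is bijective on distributions supported at $0$, because $x^2\partial_x$ is locally nilpotent on them. Thus $\mathcal M_s$ has a nonzero distribution solution on $N$ exactly when $e^{-s/x}$ is tempered on both sides of $0$. This happens on the real line $\operatorname{Re}s=0$.

## 5. Proof of Theorem 2

All modules in this section are coherent, with characteristic variety in $\Lambda\times S$. A good filtration $F$ is called *stable* if $I_\Lambda\operatorname{gr}^F\mathcal M=0$. We say that $\mathcal M$ is *$\Lambda$-regular* at a point if it has a stable good filtration near that point. The absolute theorem reads as follows.

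**(5.1)** When $S$ is a point, $\mathcal M$ is regular if and only if it is $\Lambda$-regular at every point ([KK81, Def. 1.1.16, Cor. 5.1.11], [Ka03, Ch. 5]).

Here $\Lambda$ may be larger than $\operatorname{Char}\mathcal M$. Indeed, $I_\Lambda$ is contained in the ideal of $\operatorname{Char}\mathcal M$, and the two ideals agree at general points of $\operatorname{Char}\mathcal M$, where regularity is tested.

### 5.1. Saturation of a good filtration

We work near a point $o=(x_0,s_0)$. Choose operators $P_1,\dots,P_r\in\mathcal D_X$, of orders $m_1,\dots,m_r$, whose principal symbols generate $I_\Lambda$ near $x_0$. For a good filtration $F$, set
$$F^+_j\mathcal M=F_j\mathcal M+\sum_iP_i\,F_{j-m_i+1}\mathcal M.$$
This is the inverse image in $F_{j+1}\mathcal M$ of the degree $j+1$ part of $I_\Lambda\operatorname{gr}^F\mathcal M$. Hence $F^+$ is again a good filtration, and $F^+=F$ if and only if $F$ is stable. We put
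$$F^{(0)}=F,\qquad F^{(k+1)}=(F^{(k)})^+,\qquad\mathcal Q_k=I_\Lambda\operatorname{gr}^{F^{(k)}}\mathcal M.$$
Each $\mathcal Q_k$ is a coherent graded $\operatorname{gr}\mathcal D$-module. Its support in $T^*X\times S$ lies in $\operatorname{Char}\mathcal M$.

Let $R=\bigoplus_mF_m\mathcal D_o\,z^m$ be the Rees ring of the stalk $\mathcal D_o$. It is Noetherian. Inside $\mathcal D_o[z^{\pm1}]$, set
$$\vartheta_i=z^{m_i-1}P_i,\qquad E=R+\sum_iR\vartheta_i,\qquad B=\bigcup_{k\geq0}E^k\quad(E^0=R).$$
We have $\vartheta_i\in z^{-1}R$ and $[R,R]\subset zR$, so $[\vartheta_i,R]\subset R$. Since $I_\Lambda$ is closed under the Poisson bracket, we also have $[\vartheta_i,\vartheta_j]\in E$.

Let $L=\bigoplus_jF_j\mathcal M_o\,z^j\subset\mathcal M_o[z^{\pm1}]$ be the Rees module of $F$. The Rees module of $F^{(k)}$ is $L_k=E^kL$. Up to a shift of degree, $L_{k+1}/L_k$ is the stalk $\mathcal Q_{k,o}$.

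**Lemma 5.2.**

1. *The ring $B$ is left Noetherian.*
2. *The $R$-module $\mathcal Q_{k+1,o}$ is a quotient of $\mathcal Q_{k,o}^{\,r}$.*
3. *For any good filtration $F$, the following are equivalent: $\mathcal M$ is $\Lambda$-regular at $o$; the module $BL$ is finitely generated over $R$; $\mathcal Q_{k,o}=0$ for some $k$.*
4. *$\Lambda$-regularity at $o$ is preserved by coherent subquotients and by extensions.*

*Proof.* 1. By the commutation relations, the classes of the $\vartheta_i$ are central in the graded ring $R\oplus\bigoplus_{k\geq1}E^k/E^{k-1}$. This ring is therefore a quotient of a polynomial ring over $R$. It is Noetherian, and so is $B$.

2. As $[\vartheta_i,R]\subset R$, each $\vartheta_i$ induces an $R$-linear map $L_{k+1}/L_k\to L_{k+2}/L_{k+1}$. The images of these maps generate the target.

3. The Rees module $L'$ of a stable good filtration is a $B$-module, and $L\subset z^{-a}L'$ for some $a$. Then $BL\subset z^{-a}L'$ is finite over $R$. If $BL=\bigcup_kL_k$ is finite over $R$, then $L_{k+1}=L_k$ for some $k$. If $\mathcal Q_{k,o}=0$, then $\mathcal Q_k$ vanishes near $o$ by coherence, and $F^{(k)}$ is stable there.

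4. A stable filtration induces stable filtrations on subquotients. Let $0\to\mathcal M'\to\mathcal M\to\mathcal M''\to0$ be exact, with $\mathcal M'$ and $\mathcal M''$ both $\Lambda$-regular at $o$. The image of $BL$ in $\mathcal M''_o[z^{\pm1}]$ is finite over $R$ by 3.

The kernel $BL\cap\mathcal M'_o[z^{\pm1}]$ is finite over $B$ by 1. It therefore lies in some $z^{-a}L'$, where $L'$ is the Rees module of a stable filtration of $\mathcal M'$, and so it is finite over $R$. Thus $BL$ is finite over $R$. ∎

### 5.2. The case of a torsion-free module over an irreducible germ

We use two further results.

The first concerns purity. Let $A$ be a positively filtered ring whose graded ring is commutative, Noetherian and regular of finite dimension. The *grade* of a nonzero finitely generated module $M$ is the least $j$ with $\operatorname{Ext}^j_A(M,A)\neq0$. The module is *pure* if all its nonzero submodules have the same grade. Then $M$ and $\operatorname{gr}M$ have the same grade for any good filtration, and a pure module has a good filtration with pure graded module [Bj93, A:IV.4.15, A:IV.4.11].

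This applies to $A=\mathcal D_o$, with $\operatorname{gr}A=\mathcal O_o[\xi_1,\dots,\xi_n]$. The grade of a finitely generated graded $\operatorname{gr}A$-module is the codimension of its support at the point $y_0=(x_0,0,s_0)$ of $T^*X\times S$.

The second is Frisch's generic flatness theorem [Fr67]. Let $T$ be a reduced complex space and $U$ a polydisc. The locus where a coherent sheaf on $U\times T$ is not flat over $T$ is closed analytic, and its image in $T$ is meagre.

**Proposition 5.3.** *Let $\mathfrak p\subset\mathcal O_{S,s_0}$ be a prime ideal. Assume that $\mathcal M_o\neq0$ and that every nonzero element of $\mathcal M_o$ has annihilator $\mathfrak p$ in $\mathcal O_{S,s_0}$. There are a representative $T$ of the germ defined by $\mathfrak p$, and a subset $T^\circ\subset T$ whose complement is a countable union of nowhere dense closed analytic subsets, with the following property. If $\mathcal M_s$ is regular near $x_0$ for one $s\in T^\circ$, then $\mathcal M$ is $\Lambda$-regular at $o$.*

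*Proof.* Let $d$ be the dimension of the germ $T$.

*Step 1: Choice of a pure filtration.* Let $\mathcal N$ be a coherent submodule with $\mathcal N_o\neq0$. By (2.1), the germ of $\operatorname{Char}\mathcal N$ at $y_0$ is a finite union of products $\Lambda_i\times T_i$ with $T_i\subset T$.

Suppose that all the $T_i$ are proper subgerms of $T$. Then some $h\in\mathcal O_{S,s_0}\smallsetminus\mathfrak p$ vanishes on their union. Apply the Nullstellensatz to a coherent $\mathcal O$-submodule that generates $\mathcal N$. It shows that a power of $h$ kills $\mathcal N_o$, which contradicts the hypothesis.

So $\operatorname{Char}\mathcal N$ has dimension $n+d$ at $y_0$, and $\mathcal M_o$ is pure. We can thus choose a good filtration $F$ such that

**(5.4)** *every nonzero graded submodule of $\operatorname{gr}^F\mathcal M_o$ has support of dimension $n+d$ at $y_0$.*

Fix a product neighborhood $U\times V$ of $o$ on which $F$ and the $P_i$ are defined. We choose it so that $T$ is a reduced irreducible closed analytic subset of $V$ whose ideal kills $\mathcal M$.

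*Step 2: The saturation stops generically.* The sheaves $\operatorname{gr}_j^{F^{(k)}}\mathcal M$, for $j\in\mathbb Z$ and $k\geq0$, form a countable family of coherent sheaves on $U\times T$. Let $T^\circ$ be the set of $s\in T$ such that all of them are flat over $T$ at $(x_0,s)$. By Frisch's theorem, $T^\circ$ has the required form.

Let $s\in T^\circ$ be such that $\mathcal M_s$ is regular near $x_0$. Write $M$ for the stalk of $\mathcal M$ at $(x_0,s)$. Each $M/F_j^{(k)}M$ is an increasing union of successive extensions of flat $\mathcal O_{T,s}$-modules, so it is flat. Consequently
$$F_j^{(k)}M\cap\mathfrak m_sM=\mathfrak m_sF_j^{(k)}M\qquad\text{for all }j,k.$$

The operation $F\mapsto F^+$ commutes with taking the image filtration in $\mathcal M_s$. Apply (5.1) and Lemma 5.2(3) to $\mathcal M_s$. They give an index $k$ such that $F^{(k)}$ and $F^{(k+1)}$ have the same image in $M/\mathfrak m_sM$. For every $j$, we obtain
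$$F_j^{(k+1)}M=F_j^{(k)}M+\bigl(F_j^{(k+1)}M\cap\mathfrak m_sM\bigr)=F_j^{(k)}M+\mathfrak m_sF_j^{(k+1)}M.$$
Nakayama's lemma over $\mathcal O_{(x_0,s)}$ gives $F_j^{(k+1)}M=F_j^{(k)}M$. Thus $\mathcal Q_k$ has zero stalk at $(x_0,s)$.

The support of $\mathcal Q_k$ is therefore a closed analytic subset of $\Lambda|_U\times T$ that misses $(x_0,0,s)$. Since $T$ is irreducible, every irreducible component of $\Lambda|_U\times T$ through $y_0$ contains that point. Hence the support of $\mathcal Q_k$ has dimension $<n+d$ at $y_0$. By Lemma 5.2(2), the same holds for $\mathcal Q_m$ for all $m\geq k$.

*Step 3: The saturation stops at $o$.* We show by induction that $L_m\subset z^{-k}L$ for all $m\geq k$. This is true for $m=k$, because $E\subset z^{-1}R$.

Assume it for $m$. Then $L_{m+1}\subset z^{-k-1}L$, and this inclusion induces a graded $R$-linear map
$$\mathcal Q_{m,o}\simeq L_{m+1}/L_m\to z^{-k-1}L/z^{-k}L\simeq\operatorname{gr}^F\mathcal M_o.$$
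By Step 2, its image has support of dimension $<n+d$ at $y_0$. By (5.4) the image is zero, which means that $L_{m+1}\subset z^{-k}L$.

It follows that $BL\subset z^{-k}L$ is finite over $R$. By Lemma 5.2(3), $\mathcal M$ is $\Lambda$-regular at $o$. ∎

### 5.3. End of the proof of Theorem 2

The implication (a)$\Rightarrow$(b) holds because $\mathcal M_s=\mathcal H^0Li_s^*\mathcal M$.

*Proof of* (b)$\Rightarrow$(c). Condition (b) clearly passes to coherent quotients. We check that it passes to a coherent submodule $\mathcal N$.

The $\mathcal D_X$-module $\mathcal M/\mathfrak m_s^k\mathcal M$ is a successive extension of quotients of finite sums of copies of $\mathcal M_s$, so it is regular. The stalks of $\mathcal D$ are Noetherian and $\mathfrak m_s$ is central. The Artin–Rees lemma therefore gives, locally, $\mathcal N\cap\mathfrak m_s^k\mathcal M\subset\mathfrak m_s\mathcal N$ for large $k$. So $\mathcal N_s$ is a subquotient of $\mathcal M/\mathfrak m_s^k\mathcal M$, and it is regular.

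Now fix $o$ with $\mathcal M_o\neq0$. Let $\mathfrak p$ be maximal among the annihilators in $\mathcal O_{S,s_0}$ of nonzero elements of $\mathcal M_o$. Then $\mathfrak p$ is prime, and the elements killed by $\mathfrak p$ form a nonzero $\mathcal D_o$-submodule satisfying the hypothesis of Proposition 5.3.

Since $\mathcal M_o$ is Noetherian, repeating this construction gives a finite filtration of $\mathcal M$ near $o$ by coherent submodules, whose successive quotients all satisfy that hypothesis. These quotients satisfy (b), and their sets $T^\circ$ are nonempty by Baire's theorem. By Proposition 5.3 they are $\Lambda$-regular at $o$. By Lemma 5.2(4), so is $\mathcal M$.

*Proof of* (c)$\Rightarrow$(a). Compute $Li_s^*\mathcal M$ by a Koszul complex. Its cohomology modules are coherent subquotients of finite sums of copies of $\mathcal M$, and they are killed by $\mathfrak m_s$. Locally they inherit stable good filtrations, so they are regular by (5.1). ∎

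**Corollary 5.5.** *Let $S$ be connected and let $\mathcal M$ be a holonomic module without $p^{-1}\mathcal O_S$-torsion. If $\mathcal M_s$ is regular for all $s$ in a set $\Sigma$ of positive measure, then $\mathcal M$ is regular.*

*Proof.* Fix $x_0\in X$, and let $W$ be the open set of those $s$ for which $\mathcal M$ is $\Lambda$-regular at $(x_0,s)$. For $s\in\Sigma\cup W$, the module $\mathcal M_s$ is regular near $x_0$.

Apply Proposition 5.3 with $\mathfrak p=0$. It shows that $W$ contains every point all of whose neighborhoods meet $\Sigma\cup W$ in a set of positive measure. So $W$ is nonempty and closed, and $W=S$. Theorem 2 now applies. ∎
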